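\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Optimal rates in high-dimensional central limit theorems\\ for homogeneous sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the optimal rate in de Jong's theorem for $d$-dimensional vectors of homogeneous sums, in the Kolmogorov distance and with no assumption on the correlations. If the degrees are at most $q\ge2$ and the underlying variables have bounded $\psi_\alpha$-norms, the error is at most $C(\log d)^{q/\alpha+1/2}\Delta^{1/4}$, where $\Delta$ collects the fourth cumulants and the squared influences. The degrees may differ, and both exponents are best possible. This improves a theorem of Koike and disproves the rate conjectured with it. We also prove a bound that is linear, up to logarithms, in the operator norms of the kernels. It carries the recent $n^{-1/2}$ rates for sums of independent vectors over to these nonlinear statistics.
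\end{abstract}

\section{Introduction}

Let $X=(X_i)_{i=1}^N$ be independent centered variables of variance one. A symmetric kernel $f:[N]^n\to\R$ vanishing on diagonals defines a \emph{homogeneous sum} of degree $n$ and its \emph{influences}:
\[
Q(f;X)=\sum_{i_1,\dots,i_n}f(i_1,\dots,i_n)X_{i_1}\cdots X_{i_n},\qquad
\Inf_i(f)=\sum_{i_2,\dots,i_n}f(i,i_2,\dots,i_n)^2 .
\]
By de Jong's theorem \cite{dJ}, such a sum is nearly normal when its fourth cumulant $\kappa_4$ and its influences are small. Nourdin, Peccati and Reinert \cite{NPR} obtained quantitative versions for vectors $F=(F_1,\dots,F_d)$, $F_j=Q(f_j;X)$. Koike \cite{K} allowed $d$ to be extremely large. Let $Z$ be the centered Gaussian vector with the covariance of $F$, and put
\begin{gather*}
\rho(F,Z)=\sup_{y\in\R^d}|P(F\le y)-P(Z\le y)|,\\
\Delta=\max_j\Big\{|\kappa_4(F_j)|+\sum_i\Inf_i(f_j)^2\Big\},\qquad \cM=\max_{i,j}\Inf_i(f_j).
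\end{gather*}
Up to powers of $\log d$, Theorem 2.1 of \cite{K} bounds $\rho(F,Z)$ by $\Delta^{1/6}+\cM^{1/2}$ when all degrees agree, and by $\Delta^{1/12}+\cM^{1/2}$ otherwise. The exponent $1/6$ was conjectured there to be optimal, by analogy with the rate $n^{-1/6}$ then known for sums of $n$ independent vectors.

The linear theory has since changed. For unrestricted covariance the rate was improved to $n^{-1/4}$ in \cite{CCKK22}, to $n^{-1/3}$ in \cite{GZ}, and to $n^{-1/2}$ in \cite{LM,CCKK26}. He and Cheng \cite{HC} found the exact logarithmic factor for bounded summands, and martingales are treated in \cite{SS}. For homogeneous sums and degenerate $U$-statistics, the best bounds we know without covariance assumptions involve the square root of the fluctuation of a Stein kernel, or of its exchangeable pair analogue \cite{CCKK22,IK,I}. This approach leads to $\Delta^{1/4}$ for equal degrees and to $\Delta^{1/8}$ for different degrees. Since $\Delta\asymp1/n$ in typical examples, it stops at $n^{-1/4}$.

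We prove three results.
\begin{enumerate}
\item[(I)] The rate $\Delta^{1/4}$ holds for all combinations of degrees, with the exact power of $\log d$ and no other logarithm (Theorem \ref{thm:four}).
\item[(II)] Up to logarithms, the error is at most the largest operator norm of the kernels, which is typically of order $n^{-1/2}$ (Theorem \ref{thm:op}).
\item[(III)] Matching examples show that (I) cannot be improved, and that the power of the operator norm in (II) is optimal (Theorem \ref{thm:lower}).
\end{enumerate}

We do not interpolate between $F$ and $Z$ directly. We compare $F$ with a vector $F^+$, obtained by pairing the gradient of $F$ with new Gaussian variables. It is again a vector of homogeneous sums with the same covariance, and its kernels have smaller operator norms, so the step can be iterated. The path from $F$ to $F^+$ is conditionally Gaussian, and for Gaussian $X$ the only error along it involves the Hessians of the $F_j$.

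Several ingredients have precedents. Hessian operator norms govern Chatterjee's second order Poincar\'e inequalities \cite{Ch}. Pairing a gradient with an independent Gaussian vector is Bouleau's sharp operator, which was iterated for another purpose in \cite{HMP}. A path on which the cubic error vanishes initially was used for linear sums in \cite{AL}, and logistic smoothing appears in \cite{CCKK26}. The main bound of Lemma \ref{lem:facet} is the facet sensitivity estimate of \cite{GZ,LM}; see also \cite{FKLZ}. Lemma \ref{lem:mult} plays the role of the curvature estimates in \cite{LM}.

Section \ref{sec:main} states the results. Section \ref{sec:gauss} contains the Gaussian estimates, Section \ref{sec:step} constructs $F^+$, and Section \ref{sec:jump} deals with non-Gaussian variables. The theorems are proved in Section \ref{sec:proof}, and the moment inequalities in the Appendix.

\section*{Notation}

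Fix integers $q,d\ge2$ and numbers $\alpha\in(0,2]$, $B>0$, and put $\bar\alpha=\min(\alpha,1)$. The constants $c,C>0$ depend only on $q,\alpha,B$. We write $\|\xi\|_{\psi_\alpha}=\inf\{s:\E e^{|\xi/s|^\alpha}\le2\}$. The symbol $\|\cdot\|_p$ is the $L^p$-norm of a random variable or the $\ell_p$-norm of a vector, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|_{S_k}$ is the Schatten norm, with $S_\infty=\op$. For a quadratic form we write $A[y]=A[y,y]$. The letter $g$ denotes a standard Gaussian vector, and $\phi$ its density.

A \emph{system} is a vector $F=(Q(f_j;X))_{j\le d}$ with $\max_i\|X_i\|_{\psi_\alpha}\le B$, degrees $q_j\in[q]$, and $\E F_j^2=1$. For $f$ of degree $n\ge2$ and $1\le r<n$, let $[f]_r$ be $f$ viewed as an $N^r\times N^{n-r}$ matrix. Set $\eps_k(f)=\max_r\|[f]_r\|_{S_k}$. For $n=1$ set $\eps_k(f)=\|f\|_k$. Finally $\eps_k=\max_j\eps_k(f_j)$. For $n\ge2$, $\eps_4(f)^2$ is the largest of the usual contraction norms $\|f\star_rf\|_{\ell_2}$. For a system and $k\ge4$,
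\begin{equation}\label{eq:eps}
\sum_i\Inf_i(f_j)\le1,\quad \sum_i\Inf_i(f_j)^2\le\eps_4^4,\quad \sqrt{\cM}\le\eps_\infty\le\eps_k\le\eps_\infty^{1-2/k}.
\end{equation}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:four}
Every system satisfies $\eps_4\le C\Delta^{1/4}$ and
\begin{align}
\rho(F,Z)&\le C(\log d)^{q/\alpha+1/2}\,\eps_4,\label{eq:A}\\
\rho(F,Z)&\le C\big\{(\log d)^{(q+1)/2}\,\eps_4+(\log d)^{q/\bar\alpha+1/2}\sqrt{\cM}\big\}.\label{eq:B}
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
Drop the condition $\E F_j^2=1$. Let $Z'\sim\mathcal N(0,\mathfrak C)$ with $\min_j\mathfrak C_{jj}\ge\sigma^2>0$, and put $\delta_0=\max_{j,k}|\E F_jF_k-\mathfrak C_{jk}|$. Let $R$ be the right side of \eqref{eq:A} or \eqref{eq:B}, with $\Delta^{1/4}$ in place of $\eps_4$. Then every hyperrectangle $A$ satisfies
\[
|P(F\in A)-P(Z'\in A)|\le C\sigma^{-1}\big(\sqrt{\delta_0}\log d+R\big).
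\]
\end{corollary}

\begin{theorem}\label{thm:op}
Put $\ell=\log(d/\eps_\infty)$. Every system satisfies
\begin{equation}\label{eq:C}
\rho(F,Z)\le C\,\ell^{\,2q/\alpha+7/2}\,\eps_\infty .
\end{equation}
If $X$ is Gaussian, then
\begin{equation}\label{eq:D}
\rho(F,Z)\le C\,\ell^{\,q/2-1}(\log d)^{3/2}\,\eps_\infty .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:lower}
For each $q$ and $\alpha$ there are $B$ and $d_0$ with the following property. For all $d\ge d_0$ and $\epsilon>0$ there is a system, with all degrees equal to $q$, such that
\[
\Delta^{1/4}\le C\epsilon,\qquad \rho(F,Z)\ge c\min\{1,(\log d)^{q/\alpha+1/2}\epsilon\}.
\]
For $\alpha=2$, one can take $X$ Gaussian and $\cM$ arbitrarily small.
\end{theorem}

\begin{rmk}
(a) In these examples $\sqrt\cM\le\eps_\infty\le\eps_4\le C\epsilon$. Hence \eqref{eq:A} is optimal for every $q$ and $\alpha$. So is the first term of \eqref{eq:B}, and so is the second when $\alpha\le1$. The bound \eqref{eq:D} is optimal when $q=2$, and for every $q$ when $d$ exceeds a fixed power of $1/\eps_\infty$.

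(b) The power of $\eps_\infty$ in \eqref{eq:C} is optimal, but we make no such claim for the power of $\ell$. The natural guess is that \eqref{eq:A} holds with $\eps_\infty$ in place of $\eps_4$. We prove this only in the Gaussian cases just listed.
\end{rmk}

\subsection{Comparison with earlier results}

Suppose $q=\max_jq_j$. Corollary \ref{cor}, used with \eqref{eq:B}, improves each of the three terms in \cite[Theorem 2.1]{K}, although we do not track the dependence on $B$. Our first two terms are bounded by the $3/2$-th powers of the corresponding ones there, and the third has a smaller power of $\log d$. The restriction $\alpha\le1$ for skewed variables is also removed. The conjecture in \cite{K} was that $b=1/3$ is the best exponent in $\rho\le C(\log d)^a\delta^b$, where $\delta^2=\max_j|\kappa_4(F_j)|+\cM$. Theorems \ref{thm:four} and \ref{thm:lower} show that the best exponent is $b=1/2$, whether or not the degrees agree.

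To illustrate Theorem \ref{thm:op}, take quadratic forms in $n$ variables whose matrices have operator norm $O(n^{-1/2})$, such as normalized sample autocovariances. Then $\eps_4\ge cn^{-1/4}$. Up to logarithms, \cite{K} gives at best $n^{-1/6}$ and the square root bounds give at best $n^{-1/4}$, while \eqref{eq:C} gives $n^{-1/2}$. For Gaussian variables, \eqref{eq:D} gives $Cn^{-1/2}(\log d)^{3/2}$.

Our bounds do not supersede \cite{HC,CCKK26} when all degrees equal one. Nor do they supersede results such as \cite{FK}, which can be faster but require a non-degenerate covariance matrix.

\section{Smoothing and Gaussian estimates}\label{sec:gauss}

Let $L=\lceil2\log d\rceil$. For $z\in\R^d$ put $\Phi(z)=\log\sum_ke^{z_k}$ and $\pi_k(z)=e^{z_k-\Phi(z)}$, so that $0\le\Phi(z)-\max_kz_k\le L$. Define
\[
U_0=\frac1{1+e^{\Phi}},\qquad U(z)=\frac1L\int_0^LU_0(z+r\mathbf1)\,dr=:h(\Phi(z)),\qquad \Omega=\Big(1+\frac{|\Phi|}L\Big)^{-2}.
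\]
Direct computation gives
\begin{equation}\label{eq:h}
|h^{(n)}(\Phi(z))|\le \frac{C\,\Omega(z)}L\quad(1\le n\le4),\qquad \Omega(z')\le\Big(1+\frac{\|z-z'\|_\infty}L\Big)^2\Omega(z).
\end{equation}
For $\beta>0$ let $\rho_\beta(F,F')=\sup_y|\E U(\beta(F-y))-\E U(\beta(F'-y))|$. We use Nazarov's inequality \cite{CCK} in this form: the maximum of $d$ jointly Gaussian variables, with arbitrary means and variances at least $\sigma^2$, has a density bounded by $C\sqrt L/\sigma$.

\begin{lemma}\label{lem:smooth}
If $Z$ has unit variances, then $\rho(F,Z)\le2\rho_\beta(F,Z)+CL^{3/2}/\beta$.
\end{lemma}
\begin{proof}
We have $h(u)=P(u+\nu\le0)$, where $\nu$ is a logistic variable plus an independent uniform variable on $[0,L]$. Note that $P(|\nu|>L+2)\le1/4$. Let $G,G'$ be the distribution functions of $\Phi(\beta(F-y))$ and $\Phi(\beta(Z-y))$, and let $m=\sup|G-G'|$. Then $|\E(G-G')(u-\nu)|\le\rho_\beta$ for every $u$. By Nazarov's inequality, $G'$ increases by at most $a=CL^{3/2}/\beta$ on an interval of length $2L+4$. By monotonicity of $G$, on some such interval $G-G'$ stays above $m-a-o(1)$ or below $-m+a+o(1)$. Taking $u$ at its center gives $\rho_\beta\ge\frac34(m-a)-\frac14m$ if $m\ge a$. Thus $m\le2\rho_\beta+2a$. Finally $G(0)\le P(F\le y)\le G(L)$, and likewise for $Z$.
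\end{proof}

In the rest of this section, $x\in\R^d$ and $J$ is a matrix with rows $J_1,\dots,J_d$.

\begin{lemma}\label{lem:anti}
If $\min_k|J_k|\ge\sigma$ and $\Psi\ge0$ is convex, then
$\E[\Omega(x+Jg)\Psi(g)]\le CL^{3/2}\sigma^{-1}\|\Psi(g)\|_{2L}$.
\end{lemma}
\begin{proof}
Let $e$ be a unit vector. The function $b\mapsto\E[\Psi^{2L}\mid e\cdot g=b]$ is convex, so on one of the two half-lines starting at $b$ it is at least its value at $b$. That value is therefore at most $\E\Psi^{2L}/P(e\cdot g>|b|)$. By the Schwarz inequality, $\phi(b)\E[\Psi^L\mid e\cdot g=b]\le C\|\Psi\|_{2L}^L$ for all $b$.

Let $m_k$ be the density of $\max_j(x+Jg)_j$ on the event that $k$ is the first maximizing index. Then $\sum_km_k\le C\sqrt L/\sigma$. By H\"older's inequality, the density of the maximum under the measure $\Psi\,dP$ is at most
\[
\sum_km_k^{1-1/L}(C/\sigma)^{1/L}\|\Psi\|_{2L}\le C\sqrt L\,\sigma^{-1}\|\Psi\|_{2L}.
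\]
Integrate this against $C(1+|r|/L)^{-2}$.
\end{proof}

Put $s_k=-\partial_kU_0=e^{z_k}U_0^2$, so that $\sum_ks_k\le e^{-|\Phi|}$. The Hessian form of $-\log s_k$ at $z$ is $2\Var_z(y)$, where $\Var_z(y)$ is the variance of $(0,y_1,\dots,y_d)$ under the weights $U_0(z)(1,e^{z_1},\dots,e^{z_d})$. Thus $s_k$ is log-concave. By Pr\'ekopa's theorem, $\bar s_k(x)=\E s_k(x+Jg)=e^{-\psi_k(x)}$ with $\psi_k$ convex. Define
\[
\cQ_k=\bar s_k(\nabla\psi_k\nabla\psi_k^\top+\nabla^2\psi_k)=\frac{2\nabla\bar s_k\nabla\bar s_k^\top}{\bar s_k}-\nabla^2\bar s_k,\qquad T_k=\tr(J^\top\cQ_kJ),
\]
and $T=\sum_kT_k$. Then $-\cQ_k\preceq\nabla^2\bar s_k\preceq\cQ_k$.

\begin{lemma}\label{lem:facet}
We have $T\le C\max_k|J_k|^2\,\E e^{-|\Phi(x+Jg)|}$ and $T\le CL^{3/2}/\min_k|J_k|$.
\end{lemma}
\begin{proof}
By the Schwarz inequality, $\cQ_k[y]\le\E[s_k\{(\partial_y\log s_k)^2+2\Var_{x+Jg}(y)\}]$. Summing over $k$ and over the columns $y$ of $J$ gives the first bound.

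The second follows from \cite[Proposition 3.5(a)]{LM}; we include a proof. By continuity, after adding columns, assume that $J$ has independent rows. If $\Gamma_0,\dots,\Gamma_d$ are independent standard Gumbel variables, then $U_0(z)=P(z_k+\Gamma_k\le\Gamma_0\text{ for all }k)$. Since $\cQ_k$ is convex in $\bar s_k$, we may replace $\bar s_k$ by $u_k=\partial_ku$, where $u(b)=P(Jg\le b)$. Each $u_k$ is log-concave, so each $T_k\ge0$. Normalizing the rows multiplies $T_k$ by $|J_k|$, so assume $|J_k|=1$. Put $R=JJ^\top$, $\mathcal D=\sum R_{jl}\partial_{jl}$ and $S=\sum u_k\le C\sqrt L$. Then
\[
T=2\sum_ku_k|J^\top\nabla\log u_k|^2-\mathcal DS .
\]

Write $u_k=\phi(b_k)p_k$, with $p_k$ the conditional probability of the other constraints. The vector $-J^\top\nabla\log u_k$ is the Gaussian barycenter of the $k$th facet. By Jensen's inequality its squared norm is at most $b_k^2+2\log(1/p_k)\le2\log(1/u_k)$. So the first term of $T$ is at most $4S\log(d/S)\le CL^{3/2}$.

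The barycenter lies on the facet's hyperplane, which gives $\sum_lR_{jl}\partial_{jl}u=-b_ju_j$. Hence $\mathcal Du=-b\cdot\nabla u$. Differentiating along $\mathbf1$ and using the same identity again,
\[
-\mathcal DS=S-\sum_jb_j^2u_j+\sum_{j<l}(b_j+b_l)(1-R_{jl})\,\partial_{jl}u .
\]
Fix $j<l$. Let $\vartheta$ be the angle between $J_j$ and $J_l$, let $r$ be the distance from $0$ to the intersection of their hyperplanes, and let $p$ be the conditional probability of the other constraints on that intersection. Then $\partial_{jl}u=pe^{-r^2/2}/(2\pi\sin\vartheta)$ and $b_j+b_l\le2r\cos(\vartheta/2)$. So the $(j,l)$ term is at most $\vartheta rpe^{-r^2/2}$, and the terms with $r>3\sqrt L$ contribute $O(1)$.

The points whose projection onto $\{Jg\le b\}$ lies in the relative interior of the $(j,l)$ face form a set of Gaussian measure at least
\[
\frac{\vartheta pe^{-r^2/2}}{2\pi}\int_0^\infty se^{-rs-s^2/2}\,ds\ge\frac{c\,\vartheta pe^{-r^2/2}}{(1+r)^2}.
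\]
These sets are disjoint, so the remaining terms sum to at most $CL^{3/2}$.
\end{proof}

The next lemma shows that $\cQ_k$ also controls perturbations of $\bar s_k$.

\begin{lemma}\label{lem:mult}
Let $m(z,g)$ be a $C^2$ function with $|m|\le1$. Suppose that its first two derivatives in every direction $(y,w)$ satisfy $(m')^2+|m''|\le\mathcal N^2:=2\Var_z(y)+|w|^2$. Then $\bar m(x)=\E[s_k(x+Jg)\,m(x+Jg,g)]$ satisfies
\[
|\nabla^2\bar m[y,y']|\le C\,\cQ_k[y]^{1/2}\cQ_k[y']^{1/2}.
\]
\end{lemma}
\begin{proof}
Consider $s_k(z)\phi(g)(1+\mu m(z,g))e^{-2\mu^2}$ for $|\mu|\le1/4$. In direction $(y,w,\dot\mu)$, the second derivative of its logarithm is at most
\[
-\mathcal N^2-4\dot\mu^2+\tfrac13\mathcal N^2+\tfrac83|\dot\mu|\mathcal N\le0 .
\]
Substitute $z=x+Jg$ and integrate out $g$. With $r=\bar m/\bar s_k\in[-1,1]$, Pr\'ekopa's theorem shows that $-\psi_k+\log(1+\mu r)-2\mu^2$ is concave in $(x,\mu)$. Restrict $x$ to a line. The determinant of the Hessian at $\mu=0$ gives $(r')^2\le5\psi_k''$. Concavity at $\mu=\pm1/4$ then gives $|r''|\le C\psi_k''$. Therefore
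\[
|\bar m''|=\bar s_k\,|r''-2r'\psi_k'+r((\psi_k')^2-\psi_k'')|\le C\bar s_k((\psi_k')^2+\psi_k'').
\]
So $-C\cQ_k\preceq\nabla^2\bar m\preceq C\cQ_k$, which is the claim.
\end{proof}

\section{The linearization step}\label{sec:step}

\subsection{Construction and moment bounds}

Regard $F_k$ as a polynomial in $X$, with gradient $\nabla F_k$ and Hessian $H_k$. Neither $\partial_iF_k$ nor $H_ke_i$ depends on $X_i$. We use the norms
\[
|y|_\circ=\inf_{y=y'+y''}\{L^{1/4}\|y'\|_4+\|y''\|_2\},\qquad |y|_*=\inf_{y=y'+y''}\{L^{3/4}\|y'\|_4+\|y''\|_1\}
\]
on $\R^N$, and the quantity
\[
\Lambda_p=\min\{p^{q/\alpha}\eps_4,\ p^{q/2}\eps_4+p^{q/\bar\alpha}\sqrt\cM\}.
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:mom}
\textup{(i)} For $p\ge4$ we have $\big\|\|H_k\|_\op\big\|_p\le C\Lambda_p/p$ and $\big\||\nabla F_k|^2-q_k\big\|_p\le C(\Lambda_p+\Lambda_p^2)$. Also $\Var\langle\nabla F_j,\nabla F_k\rangle\le C\eps_4^2$.

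\textup{(ii)} Let $g'$ be standard Gaussian in $\R^N$ and independent of $X$. Let $u,\tilde u$ be any of the vectors $\nabla F_k$, $H_kg'$, $k\in[d]$. Let $\zeta_i(X_i)$ be centered and bounded by $C$. For $p=12L$,
\[
\big\||u|_\circ\big\|_p\le\frac{C\Lambda_L}{\sqrt L},\qquad \big\||(X_iu_i)_i|_*\big\|_p\le C\Lambda_L,\qquad \Big\|\sum_i\zeta_i(X_i)u_i\tilde u_i\Big\|_{p/2}\le\frac{C\Lambda_L^2}L .
\]

\textup{(iii)} Let $\eps_\infty\le\lambda\le1$, and let $p\ge\max\{4,\log(1/\lambda)\}$ be even. Then
\[
\big\|\|H_k\|_\op\big\|_p\le Cp^{(q-2)/\alpha}\lambda,\qquad \big\|\max_i|\partial_iF_k|\big\|_p\le Cp^{(q-1)/\alpha}\lambda,
\]
and $\big\||\nabla F_k|^2-q_k\big\|_p\le C(\delta+\delta^2)$ with $\delta=p^{2q/\alpha}\lambda$. For Gaussian $X$ one may take $\delta=p^{(q-1)/2}\lambda$.
\end{lemma}

For $t\in(0,\infty]$, identify with $\R^q$ the span of the functions $s\mapsto e^{-rs}$, $r\in[q]$, in $L^2([0,t),2\,ds)$. Let $v_r=v_r(t)$ represent $e^{-rs}$. For $t=\infty$ choose coordinates in which every entry of $v_1$ is $q^{-1/2}$. Let $g=(g_i)_{i\le N}$ be standard Gaussian in $\R^N\otimes\R^q$ and independent of $X$. Define
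\[
F_k^+=\sum_i\partial_iF_k\,\langle v_{q_k}(\infty),g_i\rangle .
\]
We enlarge $B$ once so that it also bounds the $\psi_\alpha$-norm of a standard Gaussian variable.

\begin{lemma}\label{lem:plus}
$F^+$ is a system in the variables $(X,g)$, with the same degrees and covariance as $F$. Passing from $F$ to $F^+$ multiplies each of $\eps_4,\eps_\infty,\sqrt\cM$ by at most $\varsigma$, where $\varsigma=\varsigma(q)\in(0,1)$. The iterates $F^{(0)}=F$, $F^{(m+1)}=(F^{(m)})^+$ converge in law to $Z$.
\end{lemma}
\begin{proof}
Given $X$, the vector $F^+$ is centered Gaussian with covariances $\frac2{q_j+q_k}\langle\nabla F_j,\nabla F_k\rangle$. These have mean $\E F_jF_k$.

Index the variables by $[N]\times\{0,\dots,q\}$, with $X_i$ at $(i,0)$. Write $n=q_k$ and $v=v_n(\infty)$, so $|v|^2=1/n$. The kernel of $F_k^+$ is $f_k\otimes w$, where
\[
w=\sum_{s=1}^ne_0^{\otimes(s-1)}\otimes v\otimes e_0^{\otimes(n-s)}.
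\]
It is symmetric and vanishes on diagonals. For $n\ge2$ the nonzero singular values of $[w]_r$ are $\sqrt{r/n}$ and $\sqrt{1-r/n}$. For $n=1$ we have $\|w\|_4=q^{-1/4}$. In both cases $\eps_\infty(w)\le\eps_4(w)\le\varsigma<1$. Schatten norms and influences are multiplicative under tensor products, which gives the second claim. By Lemma \ref{lem:mom}(i), the conditional covariance of $F^{(m+1)}$ converges in probability to that of $Z$. This gives the third.
\end{proof}

\begin{proposition}\label{prop:step}
Let $0<\lambda\le c$, $\ell=\log(d/\lambda)$ and $\beta\ge1$.
\begin{enumerate}
\item[\textup{(a)}] If $\Lambda_L\le\lambda$ and $\beta\le L/\lambda$, then $\rho_\beta(F,F^+)\le C\lambda\sqrt L$.
\item[\textup{(b)}] If $X$ is Gaussian, $\eps_\infty\le\lambda$, $\lambda\ell^{(q-1)/2}\le c$ and $\beta\le1/\lambda$, then $\rho_\beta(F,F^+)\le C\lambda\ell^{q/2-1}L^{3/2}$.
\item[\textup{(c)}] If $\eps_\infty\le\lambda$, $\eta=\lambda\ell^{2q/\alpha}$ and $\beta\eta\le c$, then $\rho_\beta(F,F^+)\le C\eta\ell\{\ell^{5/2}+\beta\rho(F,Z)\}$.
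\end{enumerate}
\end{proposition}

In all three cases $\beta\le e^\ell$. Call an event \emph{negligible} if its probability is at most $Ce^{-20\ell}$. By the Schwarz inequality, a variable with $L^2$-norm at most $a\beta^3d^3$ has expectation at most $Ca\lambda$ on a negligible event.

Apply Lemma \ref{lem:mom} with an even $p\in[21\ell,21\ell+2]$. In case (a), note that $\Lambda_p\le C\lambda\log^C(1/\lambda)$. For small $c$, Markov's inequality shows that the complement of
\[
\cG=\{1/2\le|\nabla F_k|^2\le2q\text{ for all }k\}
\]
is negligible in all three cases.

\subsection{The interpolation}

Fix $y\in\R^d$. For $t>0$ put $\tau=1-e^{-t}$ and
\[
W=x+Jg,\qquad x_k=\beta(e^{-q_kt}F_k-y_k),\qquad J_k=\beta\,\nabla F_k\otimes v_{q_k}(t).
\]
The law of $W$ runs from that of $\beta(F-y)$ at $t=0$ to that of $\beta(F^+-y)$ at $t=\infty$. Since $|v_r|^2\asymp\tau$, we have $|J_k|\asymp\beta\sqrt\tau$ on $\cG$. Write
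\[
\xi_i=\partial_ix,\qquad K_i=\partial_iJ,\qquad\theta_i=\partial_iW=\xi_i+K_ig .
\]
None of these depends on $X_i$. The rows of $K_i$ are $K_{ik}=\beta H_ke_i\otimes v_{q_k}$.

Euler's identity gives $\frac d{dt}x=-\sum_iX_i\xi_i$, and the definition of $v_r$ gives $\frac d{dt}JJ^\top=2\sum_i\xi_i\xi_i^\top$. Hence
\begin{equation}\label{eq:der}
-\frac d{dt}\E U(W)=\sum_i\E\big[X_i\,\xi_i\cdot\nabla U(W)-\nabla^2U(W)[\xi_i]\big]=\mathrm I+\mathrm{II},
\end{equation}
where
\[
\mathrm I=\sum_i\E\big[X_i\,\xi_i\cdot\nabla U(W)-\nabla^2U(W)[\xi_i,\theta_i]\big],\qquad
\mathrm{II}=\sum_i\E\nabla^2U(W)[\xi_i,K_ig].
\]
The same holds for $U_0$. Any estimate for $U_0$ that is uniform in $y$ passes to $U$ by averaging.

Let $v_0\in\R^q$ represent evaluation at $s=t$, so that $\langle v_0,v_r\rangle=e^{-rt}$. We claim $|v_0|\le Ce^{-t}\tau^{-1/2}$. Indeed, an element of the span is $e^{-s}P(e^{-s})$ for a polynomial $P$ of degree less than $q$. Its squared norm is at least $\int_{1-\tau/2}^1P^2$. This is at least $c\tau P(1-\tau)^2$, by rescaling and equivalence of norms.

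Now $\xi_i=J(e_i\otimes v_0)$. The matrices with columns $(e_i\otimes v_0)_i$ and $(K_{ik})_i$ have operator norms $|v_0|$ and $\beta|v_{q_k}|\|H_k\|_\op$. Therefore
\begin{equation}\label{eq:trace}
\sum_i\cQ_k[\xi_i]\le Ce^{-2t}\tau^{-1}T_k,\qquad\sum_i\cQ_k[JK_{ik}]\le C\beta^2\tau\|H_k\|_\op^2T_k .
\end{equation}
Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
\E_g\nabla^2U_0(W)[\xi_i,K_ig]=-\sum_k\E_g\nabla^2s_k(W)[\xi_i,JK_{ik}].
\end{equation}
By \eqref{eq:trace}, the sum of \eqref{eq:ibp} over $i$ is at most $Ce^{-t}\beta T\max_k\|H_k\|_\op$ in absolute value. Apply the second bound of Lemma \ref{lem:facet} on $\cG$ and the first on $\cG^c$. We obtain
\begin{equation}\label{eq:II}
\int_0^\infty|\mathrm{II}|\,dt\le CL^{3/2}\,\E\max_k\|H_k\|_\op+C\lambda .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:step}\textup{(b)}]
For Gaussian $X$, integration by parts in $X_i$ gives $\mathrm I=0$. Combine \eqref{eq:II} with Lemma \ref{lem:mom}(iii) for $\alpha=2$ and $p\asymp\ell$.
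\end{proof}

\section{Non-Gaussian variables}\label{sec:jump}

\subsection{Proof of Proposition \ref{prop:step}\textup{(a)}}

The optimal smoothing scale can be smaller than the largest change caused by a single variable. Large changes must then be charged to first order, coordinate by coordinate. Put $\varphi_r(u)=\min(u^4,|u|^r)$ for $r=1,2$, and
\[
\zeta_i(u)=\frac{\E X_i^3}{2\E|X_i|}(\operatorname{sgn}u-\E\operatorname{sgn}X_i).
\]
Since $\E|X_i|\ge(\E X_i^4)^{-1/2}$, we have $|\zeta_i|\le C$. The functional
\[
\mathcal L_iG=\E[X_iG(X_i)-(1+\zeta_i(X_i))G'(X_i)]
\]
vanishes on polynomials of degree at most two.

\begin{lemma}\label{lem:jump}
Let $z,a,\theta,b\in\R^d$ with $|a_k|,|\theta_k|\le b_k$. Put $z^u=z+u\theta$ and $G(u)=a\cdot\nabla U(z^u)$. Then
\[
|\mathcal L_iG|\le\frac CL\,\E\Big[\Omega(z^{X_i})\Big(1+\frac{(2+|X_i|)\|b\|_\infty}L\Big)^2\sum_k\pi_k(z^{X_i})\{\varphi_2(b_k)+\varphi_1(X_ib_k)\}\Big].
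\]
\end{lemma}
\begin{proof}
Fix $w\in[-2,2]$. Let $\mathsf t$ be a smooth compactly supported function with $\mathsf t(u)=u$ on $[-1,1]$. Obtain $\hat a,\hat\theta$ from $a,\theta$ by setting to zero the coordinates with $b_k>1$. Define
\[
\hat z_k^u=z_k^w+\mathsf t((u-w)\hat\theta_k),\qquad\hat G(u)=\hat a\cdot\nabla U(\hat z^u).
\]
Since $\|\hat z^u-z^w\|_\infty\le C$, the values of $\pi_k$ and $\Omega$ at $\hat z^u$ are comparable to those at $z^w$. Derivatives of $\Phi$ are cumulants under $\pi$. So \eqref{eq:h}, H\"older's inequality and Taylor's formula give
\begin{equation}\label{eq:hat}
|\mathcal L_i\hat G|\le C\|\hat G'''\|_\infty\le\frac CL\,\Omega(z^w)\sum_k\pi_k(z^w)\varphi_2(b_k).
\end{equation}

Now fix $u$, and put $M=2+|u|$ and $\cA=\{k:Mb_k>1\}$. For $k\notin\cA$ we have $\hat a_k=a_k$, $\hat z_k^u=z_k^u$ and $\frac d{du}\hat z_k^u=\theta_k$. Write $\pi=\pi(z^u)$, $\hat\pi=\pi(\hat z^u)$ and $\nu=\pi+\hat\pi$. Off $\cA$, the weights $\pi$ and $\hat\pi$ are proportional, with ratio $e^{\Phi(\hat z^u)-\Phi(z^u)}$. Hence
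\[
\|\pi-\hat\pi\|_1+\min\{1,|\Phi(z^u)-\Phi(\hat z^u)|\}\le C\nu(\cA).
\]
With $\pi(a)=\sum\pi_ka_k$ and the derivatives of $h$ taken at $\Phi(z^u)$,
\[
G=h'\pi(a),\qquad G'=h'\pi(a\theta)+(h''-h')\pi(a)\pi(\theta),
\]
and similarly for $\hat G$. Split each average over $\cA$ and $\cA^c$, and use $b_k\le1/M<b_l$ for $k\notin\cA$, $l\in\cA$. With $\bar\Omega=\Omega(z^u)+\Omega(z^w)$, this gives
\[
|u||G-\hat G|+|G'-\hat G'|\le\frac{C\bar\Omega}L\sum_{k\in\cA}\nu_k(Mb_k+b_k^2)\le\frac{C\bar\Omega}L\sum_k\nu_k\{\varphi_1(Mb_k)+\varphi_2(b_k)\}.
\]
Here $\nu_k\le\pi_k(z^u)+C\pi_k(z^w)$. Also, $\bar\Omega$ is at most $2(1+M\|b\|_\infty/L)^2$ times either $\Omega(z^u)$ or $\Omega(z^w)$.

Take $u=X_i$ and expectations. The part containing $\pi_k(z^u)$ has the required form, because $\varphi_1(Mb_k)\le C\{\varphi_2(b_k)+\varphi_1(ub_k)\}$. In the part containing $\pi_k(z^w)$, use $\varphi_1(Mb_k)\le M^4\varphi_2(b_k)$ and integrate out $u$. This part is then bounded by the right side of \eqref{eq:hat} times $C(1+\|b\|_\infty/L)^2$. Finally, average $w$ over the law of $X_i$ given $|X_i|\le2$, an event of probability at least $3/4$.
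\end{proof}

Put $b_{ik}=\beta|\partial_iF_k|+|K_{ik}\cdot g|$ and
\[
\Theta=\max_k\Big\{\frac{|(b_{ik})_i|_\circ}{\sqrt L}+\frac{|(X_ib_{ik})_i|_*}L\Big\},\qquad
\Theta'=\frac1L\max_{k,l}\Big|\sum_i\zeta_i(X_i)e^t\xi_{ik}\theta_{il}\Big| .
\]
The definitions of the two norms give, for all $i$ and $k$,
\[
(2+|X_i|)b_{ik}\le CL\Theta,\qquad\sum_i\{\varphi_2(b_{ik})+\varphi_1(X_ib_{ik})\}\le CL(\Theta+\Theta^4).
\]
Apply Lemma \ref{lem:jump} conditionally on all variables except $X_i$, with $a=e^t\xi_i$ and $\theta=\theta_i$, and sum over $i$. The remaining part of $\mathrm I$ is $\sum_i\E[\zeta_i(X_i)\nabla^2U(W)[\xi_i,\theta_i]]$, for which we use $\sum_{k,l}|\partial_{kl}U|\le C\Omega/L$. We get
\[
|\mathrm I|\le Ce^{-t}\,\E[\Omega(W)\Psi],\qquad\Psi=\Theta+\Theta^6+\Theta'.
\]

For fixed $X$, the function $\Psi$ is convex in $g$. The vector $(K_{ik}\cdot g)_i$ equals $\beta|v_{q_k}|H_kg'$ for a standard Gaussian $g'$, and $|v_{q_k}|\le1$. Since $\beta\lambda/L\le1$ and $d^{1/L}\le C$, Lemma \ref{lem:mom}(ii) gives $\|\Psi\|_{2L}\le C\beta\lambda/L$. Use Lemma \ref{lem:anti} on $\cG$, and $\Omega\le1$ on $\cG^c$. Then
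\[
|\mathrm I|\le Ce^{-t}\Big(\frac{L^{3/2}}{\beta\sqrt\tau}\cdot\frac{\beta\lambda}L+\lambda\Big),
\]
whose integral over $t$ is at most $C\lambda\sqrt L$. By Lemma \ref{lem:mom}(i), the right side of \eqref{eq:II} is also at most $C\lambda\sqrt L$. \qed

\subsection{Proof of Proposition \ref{prop:step}\textup{(c)}}

We bound the middle expression in \eqref{eq:der} for $U_0$. By Lemma \ref{lem:mom}(iii) we may shrink $\cG$, keeping its complement negligible, so that on $\cG$
\[
\beta\max_{i,k}|\partial_iF_k|+7\beta\sqrt\ell\max_k\|H_k\|_\op\le\eta_1:=C\beta\lambda\ell^{(q-1)/\alpha}.
\]
Let $X_i',X_i''$ be independent copies of $X_i$, and put $M_i=1+|X_i|+|X_i'|+|X_i''|$. For a suitable $M=C\ell^{1/\alpha}$, each event $\{M_i>M\}$ is negligible. For small $c$ we have $M^3\eta_1\le C\beta\eta\le1$.

\emph{Step 1: an exact formula.} Fix $i$, and let $W^u,J^u$ be the values of $W,J$ at $X_i=u$. Put
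\[
G_1(u)=\E_g\nabla^2U_0(W^u)[\xi_i],\qquad G_2(u)=\E_g\nabla^2U_0(W^u)[\xi_i,K_ig].
\]
Let $D=X_i'-X_i$ and $u_r=X_i+rD$. We have $\E D^2=2$ and $\E[X_iG(X_i)]=\frac12\E[D^2\int_0^1G'(u_r)\,dr]$ for smooth $G$. So the $i$th summand in \eqref{eq:der} equals
\[
\frac12\E\Big[D^2\int_0^1\Big\{\int_{X_i''}^{u_r}G_1'(u)\,du+G_2(u_r)\Big\}dr\Big].
\]
By symmetry of $\nabla^3U_0$ and by \eqref{eq:ibp},
\[
G_1'(u)=-\sum_k\E_g\big[\theta_{ik}\nabla^2s_k(W^u)[\xi_i]\big],\qquad G_2(u)=-\sum_k\E_g\nabla^2s_k(W^u)[\xi_i,J^uK_{ik}].
\]
Now $J^{u_r}=(1-r)J+rJ^{X_i'}$. The symmetry $(X_i,X_i',r)\mapsto(X_i',X_i,1-r)$ lets us replace $J^{u_r}K_{ik}$ by $2(1-r)JK_{ik}$ under the expectation.

\emph{Step 2: a cutoff.} On $\cG$, the set $\mathcal C=\{g:\|K_ig\|_\infty\le\eta_1\}$ has a complement of Gaussian measure at most $2e^{-20\ell}$. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ below $1/3$ and to $1$ above $2/3$. Put $\chi(g)=\chi_0(P_{g'}(g+g'\in2\mathcal C))$, with $g'$ an independent copy of $g$. Then $\chi=1$ on $\mathcal C$ and $\chi=0$ off $3\mathcal C$. Its first two derivatives in unit directions are bounded by $C$.

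Insert the factor $\chi(g)1_\cG1_{\{M_i\le M\}}$ into the formula of Step 1. The integrand changes only on a negligible event. Since $\sum_k|\nabla^2s_k[y,y']|\le C\|y\|_\infty\|y'\|_\infty$, it is always bounded by
\[
CM_i^3\|\xi_i\|_\infty\big(\|\xi_i\|_\infty\|\theta_i\|_\infty+\max_k\|JK_{ik}\|_\infty\big).
\]
Fixed moments of $\partial_iF_k$ and $|H_ke_i|$ are $O(\Inf_i(f_k)^{1/2})$ by \eqref{eq:hc} below. So the $L^2$-norms of these bounds sum over $i$ to at most $Ce^{-t}\beta^3d^3$. The insertion therefore costs at most $Ce^{-t}\lambda$ in total.

\emph{Step 3: return to the point $W$.} Work on $\cG$ with $|u-X_i|\le M$. Then $W^u=W+\omega(g)$, where $\omega(g)=(u-X_i)\theta_i$. Let $a(g)$ be $1$ or $\theta_{ik}/\eta_1$, and set
\[
m(z,g)=\chi(g)\,a(g)\,\frac{s_k(z+\omega(g))}{s_k(z)} .
\]
We check that $cm$ satisfies the hypothesis of Lemma \ref{lem:mult}. On the support of $\chi$ we have $|a|\le4$ and $\|\omega\|_\infty\le4$. Both $a$ and $\omega$ are affine, and their derivatives in direction $w$ are bounded by $|w|$ coordinatewise. The weights defining $\Var_{z+\omega}$ and $\Var_z$ are comparable. Hence the two means of $y$ differ by at most $C\Var_z(y)^{1/2}$, and the two variances are comparable. So the logarithm of the ratio in $m$ is bounded, with first derivative $O(\mathcal N)$ and second derivative $O(\mathcal N^2)$, as required. The lemma yields
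\[
\big|\E_g[\chi a\nabla^2s_k(W^u)[y,y']]\big|\le C\cQ_k[y]^{1/2}\cQ_k[y']^{1/2},
\]
with $\cQ_k$ evaluated at $(x,J)$. Summing over $i,k$ and using \eqref{eq:trace},
\begin{align*}
\Big|\frac d{dt}\E U_0(W)\Big|&\le CM^3\E\Big[1_\cG\sum_{i,k}\big\{\eta_1\cQ_k[\xi_i]+\cQ_k[\xi_i]^{1/2}\cQ_k[JK_{ik}]^{1/2}\big\}\Big]+Ce^{-t}\lambda\\
&\le Ce^{-t}\big(\eta\,\E[1_\cG\,\beta T/\tau]+\lambda\big).
\end{align*}

\emph{Step 4: integration in time.} By Lemma \ref{lem:facet}, on $\cG$,
\[
\beta T/\tau\le C\min\{L^{3/2}\tau^{-3/2},\ \beta^3\E_ge^{-|\Phi(W)|}\}.
\]
So the range $t\ge1$ contributes at most $C\eta L^{3/2}$. For $t\le1$ put $\tau_0=\ell/\beta^2$ and $r_t=C\beta\sqrt{\ell(\tau+\tau_0)}$. The minimum above is at most $C\ell^{3/2}(\tau+\tau_0)^{-3/2}$. If $|\max_kx_k|>r_t$, it is at most $C\beta^3e^{-20\ell}$, by the Gaussian tail bound for $\|Jg\|_\infty$. The event $\{|\max_kx_k|\le r_t\}$ is a difference of two orthant events for $F$. By Nazarov's inequality, its probability is at most $2\rho(F,Z)+C\ell\sqrt{\tau+\tau_0}$. Hence the range $t\le1$ contributes at most
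\[
C\eta\big\{\ell^{5/2}\log(1+1/\tau_0)+\ell^{3/2}\tau_0^{-1/2}\rho(F,Z)+1\big\}\le C\eta\ell\{\ell^{5/2}+\beta\rho(F,Z)\}.\qquad\qed
\]

\section{Proof of the main results}\label{sec:proof}

In the upper bounds we may assume that the right side, without the constant $C$, is as small as we like. By Lemma \ref{lem:plus},
\begin{equation}\label{eq:tel}
\rho_\beta(F^{(n)},Z)\le\sum_{m\ge n}\rho_\beta(F^{(m)},F^{(m+1)}).
\end{equation}

\subsection{Proof of Theorem \ref{thm:four} and Corollary \ref{cor}}

Take $\beta=L/\Lambda_L$, and apply Proposition \ref{prop:step}(a) to $F^{(m)}$ with $\lambda=\varsigma^m\Lambda_L$. Then \eqref{eq:tel} and Lemma \ref{lem:smooth} give $\rho(F,Z)\le C\sqrt L\Lambda_L$. This is \eqref{eq:A} and \eqref{eq:B}.

The bound $\eps_4(f_j)^4\le C\Delta$ is immediate when $q_j=1$. Otherwise, let $Y_i$ be independent normal or signed standardized gamma variables with the same first three moments as the $X_i$. Lemma 5.8 of \cite{K} gives $\max_r\|f_j\star_rf_j\|_{\ell_2}^2\le\kappa_4(Q(f_j;Y))$. Lemma 7.1 of \cite{K} gives $|\kappa_4(Q(f_j;Y))-\kappa_4(F_j)|\le C\sum_i\Inf_i(f_j)^2$. Together they prove the claim.

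For the corollary, assume $\delta_0\le\sigma^2/2$, since otherwise it is trivial. Then $\E F_j^2\ge\sigma^2/2$. Normalize the coordinates of $(F,-F)$ and apply the theorem. It remains to change the covariance of the Gaussian vector. By \cite[Proposition 2.1]{CCKK22}, this costs at most $C\sigma^{-1}\sqrt{\delta_0}\log d$. \qed

\subsection{Proof of Theorem \ref{thm:op}}

Put $\lambda_m=\varsigma^m\eps_\infty$ and $\ell_m=\log(d/\lambda_m)$. For each fixed $a$ we have $\lambda_m\ell_m^a\le C\varsigma^{m/2}\eps_\infty\ell^a$.

For \eqref{eq:D}, take $\beta=1/\eps_\infty$. The quantity $\eps_\infty\ell^{(q-1)/2}$ is small, because $\ell\le L+\log(1/\eps_\infty)$. So Proposition \ref{prop:step}(b) applies to every $F^{(m)}$. Now use \eqref{eq:tel} and Lemma \ref{lem:smooth}.

For \eqref{eq:C}, let $\eta=\eps_\infty\ell^{2q/\alpha}$, $\beta=c'/(\eta\ell)$ and $\rho^*=\sup_m\rho(F^{(m)},Z)$. Proposition \ref{prop:step}(c), \eqref{eq:tel} and Lemma \ref{lem:smooth} give
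\[
\rho^*\le C\eta\ell^{7/2}+Cc'\rho^*+C\eta\ell L^{3/2}/c' .
\]
Choose $c'$ so that $Cc'\le1/2$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Decreasing $\epsilon$ if necessary, assume $\epsilon L^{q/\alpha+1/2}\le1$. Let the $X_i$ be normalized copies of $g|g'|^{2/\alpha-1}$, with $g,g'$ independent standard normal. Then $\|X_i\|_{\psi_\alpha}\le C$ and $P(X_i>t)\ge ce^{-Ct^\alpha}$ for $t\ge0$.

Put $n=\lfloor\sqrt d\rfloor$. Let $Y_1,\dots,Y_n$ be products of $q$ variables, and let each of $N_1,\dots,N_n$ be a normalized sum of $K$ such products, with no variable used twice. Take the coordinates
\[
F_{jk}=\sqrt{1-\epsilon^2}\,N_j+\epsilon Y_k,\qquad j,k\in[n],
\]
and repeat some of them to reach dimension $d$. Then $\Delta\le C(\epsilon^4+1/K)$. The vector $Z$ has the same form, with independent standard normal variables in place of the $N_j$ and $Y_k$.

Let $G$ be the distribution function of $\sqrt{1-\epsilon^2}$ times the maximum of $n$ independent standard normal variables, and let $x$ be its median. Then $G'\le C\sqrt L$. Also $G$ is log-concave and $(\log G)'(x)\ge c\sqrt L$, so $G(x-u)\le\frac12e^{-c\sqrt Lu}$ for $u\ge0$.

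The first fact gives $P(\max Z\le x)\ge\frac12-C\epsilon L$. For large $d$, we have $\max_kY_k\ge cL^{q/\alpha}$ with probability at least $1/2$. Moreover $\E(\max_kY_k)_-\le1$. Therefore
\[
\lim_{K\to\infty}P(\max F\le x)=\E G(x-\epsilon\max_kY_k)\le\tfrac12-c\epsilon L^{q/\alpha+1/2}+C\epsilon\sqrt L .
\]
Since $q/\alpha+1/2\ge3/2$, the claim follows for large $d$ and $K$. When $\alpha=2$, replace each $X_i$ by a normalized sum of many Gaussian variables. The law of $F$ is unchanged, and the influences become arbitrarily small. \qed

\appendix
\section{Proof of Lemma \ref{lem:mom}}

For a kernel $f$ of degree $n$ and $p\ge2$, \cite[Lemma 6.2]{K} states that
\begin{equation}\label{eq:hc}
\|Q(f;X)\|_p\le Cp^{n/\alpha}\|f\|_{\ell_2}.
\end{equation}
By Minkowski's inequality this extends to kernels with values in a Euclidean space. We also need a decoupling inequality, proved by the usual random subset argument (cf.\ \cite{dlPG}). Let $X'$ be an independent copy of $X$.

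\begin{lemma}\label{lem:dec}
Let $c_i$ take values in a finite-dimensional normed space. Suppose that $c_i$ is a sum of functions of at most $2q$ of the variables $(X_l)_{l\ne i}$. If each $\zeta_i(X_i)$ is centered, then $\|\sum\zeta_i(X_i)c_i\|_p\le C\|\sum\zeta_i(X_i')c_i\|_p$ for $p\ge1$.
\end{lemma}
\begin{proof}
Let $I$ contain each index independently with probability $u$, and put
\[
P(u)=\E_I\sum_{i\in I}\zeta_i(X_i)\,\E[c_i\mid X_{I^c}].
\]
For fixed $I$, the sum has the law of $\E[\sum_i\zeta_i(X_i')c_i\mid X_I',X_{I^c}]$. So $\|P(u)\|_p\le\|\sum\zeta_i(X_i')c_i\|_p$. Now $P$ is a polynomial of degree at most $2q+1$, and $P'(0)=\sum\zeta_i(X_i)c_i$. This derivative is a fixed linear combination of $2q+2$ values of $P$ on $[0,1]$.
\end{proof}

\emph{Sums with fixed coefficients.} Let $Y_i=g_iV_i$ with $V_i=|g_i'|^{2/\alpha-1}$, where $g_i,g_i'$ are independent standard normal. Then $P(Y_i>t)\ge ce^{-Ct^\alpha}$. Integrating tails gives $\E(\pm X_i-t)_+\le\E(CY_i-t)_+$ for $t\ge0$. So $X_i$ is dominated by $CY_i$ in the convex order.

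Let $c_i$ be fixed vectors in a normed space, and let $\sigma=\sup_{|x|\le1}\|\sum x_ic_i\|$. Since $\|Y_i\|_{2p}\le C\|Y_i\|_p$, the theorem of Lata\l a and Strzelecka \cite{LS} applies. It bounds $\|\sum Y_ic_i\|_p$ by $C$ times the sum of $\E\|\sum Y_ic_i\|$ and the largest $L^p$-norm of a norm-one linear functional of the sum. For scalar sums we have \eqref{eq:hc}, and also $\|\sum t_iY_i\|_p\le C(\sqrt p|t|+p^{1/\bar\alpha}\|t\|_\infty)$ by \cite[Theorem 3.1]{KC}. Hence
\begin{equation}\label{eq:ws}
\Big\|\sum X_ic_i\Big\|_p\le C\,\E\Big\|\sum Y_ic_i\Big\|+C\min\big\{p^{1/\alpha}\sigma,\ \sqrt p\,\sigma+p^{1/\bar\alpha}\max_i\|c_i\|\big\}.
\end{equation}

For matrices $c_i$, let $R_k$ be the larger of the $S_k$-norms of the block row and the block column formed by the $c_i$. In the $S_k$-norm we have $\sigma\le R_k$. For even $k$,
\begin{equation}\label{eq:nck}
\Big(\E\Big\|\sum Y_ic_i\Big\|_{S_k}^k\Big)^{1/k}\le Ck^{1/\alpha}R_k .
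\end{equation}
To see this, condition on $V$ and apply the noncommutative Khintchine inequality, whose constant is $C\sqrt k$ \cite[Section 9.8]{Pi}. Then use the Lieb--Thirring inequality $\|AD\|_{S_k}^k\le\tr(D^k(A^\top A)^{k/2})$ for the diagonal matrix $D$ of the $V_i$, together with $\|V_i\|_k\le Ck^{1/\alpha-1/2}$. We iterate \eqref{eq:nck} below as in \cite{HP}.

\emph{An induction rule.} Fix one coordinate, written $F=Q(f;X)$, with degree $n$ and Hessian $H$. Let $p\ge4$. Let $\mathfrak b_r$ stand throughout for one of
\[
p^{r/\alpha}\eps_4,\qquad p^{r/2}\eps_4+p^{r/\bar\alpha}\sqrt\cM .
\]
In both cases $\sqrt p\,\mathfrak b_r\le\mathfrak b_{r+1}$, and the smaller value of $\mathfrak b_q$ is $\Lambda_p$. By \eqref{eq:eps}, for $0\le a\le C$,
\[
p^a\Big(\sum_i\Inf_i(f)^{p/2}\Big)^{1/p}\le p^{4a/p}(p^a\sqrt\cM)^{1-4/p}\eps_4^{4/p}\le C(p^a\sqrt\cM+\eps_4).
\]
Lemma \ref{lem:dec} and \eqref{eq:ws} therefore give the following rule. Let $c_i$ be as in Lemma \ref{lem:dec}, possibly after conditioning on an independent Gaussian vector. Suppose that a random variable $R$ satisfies $\sigma\le CR$ and $\E_Y\|\sum Y_ic_i\|\le C\sqrt pR$. Then
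\[
\|R\|_p\le C\mathfrak b_{r-1}\ \text{ and }\ \|c_i\|_p\le Cp^{(r-1)/\alpha}\Inf_i(f)^{1/2}\ \text{ for all }i\quad\Longrightarrow\quad\Big\|\sum X_ic_i\Big\|_p\le C\mathfrak b_r .
\]
The rule also holds with $X'$, or with an independent Gaussian vector, in place of $X$. In each use below, the condition on $\|c_i\|_p$ follows from \eqref{eq:hc}.

\emph{Proof of \textup{(i)}.} If $n=1$, then $H=0$ and $|\nabla F|=1$. Let $n\ge2$. For $2\le r\le n$, view $\nabla^rF$ as a matrix by splitting its indices into two non-empty groups. For $r<n$ we have $(n-r)\nabla^rF=\sum_iX_i\nabla^r\partial_iF$, and the associated block row and block column are matrices of this type for $\nabla^{r+1}F$. Downward induction, using \eqref{eq:nck} with $k=4$, gives $\big\|\|H\|_{S_4}\big\|_p\le C\mathfrak b_{n-2}$. This proves the first bound.

Next take $c_i=He_ie_i^\top$, for which $R_k\le\|H\|_{S_k}$. With $D=\operatorname{diag}(X'-X)$, the rule gives $\big\|\|HD\|_{S_4}\big\|_p\le C\mathfrak b_{n-1}$. Resampling $X_i$ changes $|\nabla F|^2$ by $2D_{ii}\langle\nabla F,He_i\rangle+D_{ii}^2|He_i|^2$. The sum of the squares of these changes is at most
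\[
\mathcal V=8|\nabla F|^2\|HD\|_\op^2+2\|HD\|_{S_4}^4 .
\]
Put $x=\big\||\nabla F|^2-n\big\|_p$. The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM} gives $x\le C\sqrt p\,\|\mathcal V^{1/2}\|_p$. Thus
\begin{equation}\label{eq:es}
x\le C\sqrt p\,\Big\{(n+x)^{1/2}\big\|\|HD\|_\op\big\|_{2p}+\big\|\|HD\|_{S_4}\big\|_{2p}^2\Big\},
\end{equation}
which implies $x\le C(\Lambda_p+\Lambda_p^2)$. The same computation for $F_j\pm F_k$ gives $\Var|\nabla(F_j\pm F_k)|^2\le C\eps_4^2$. Polarization completes the proof of (i).

\emph{Proof of \textup{(ii)}.} For $n=1$ we have $|\nabla F|_\circ\le L^{1/4}\eps_4\le\mathfrak b_1$. For $n\ge2$ we have $(n-1)\nabla F=HX$. Apply the rule with $c_i=He_i$ and $R=\|H\|_{S_4}$, noting that $\E_Y\|HY\|_4\le C\|H\|_{S_4}$. In all cases $\big\||u|_\circ\big\|_p\le C\mathfrak b_{q-1}$, which is the first bound.

Separating the $L$ largest coordinates shows that $|z|_*\le2L^{1-1/s}\|z\|_s$ for $1\le s\le4$. Split $u=u'+u''$ as in the definition of $|u|_\circ$, and take $c_i=u_ie_i$ with the norm $|\cdot|_*$. The choices $s=4$ for $u'$ and $s=2$ for $u''$ give $\E_Y|(Y_iu_i)_i|_*\le C\sqrt L|u|_\circ$. The choices $s=4/3$ and $s=1$, with H\"older's inequality, give $\sigma\le C|u|_\circ$. The rule with $R=|u|_\circ$ proves the second bound.

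For the third, decouple by Lemma \ref{lem:dec}. Separating the $L$ largest coordinates and using Hoeffding's inequality, $\|\sum\zeta_i(X_i')z_i\|_p\le CL^{1-1/s}\|z\|_s$ for fixed $z$ and $1\le s\le2$. Apply this to the coordinatewise products $u'\tilde u'$, $u'\tilde u''$, $u''\tilde u'$, $u''\tilde u''$, with $s=2,\frac43,\frac43,1$ respectively. The conditional $L^p$-norm of the decoupled sum is then at most $C|u|_\circ|\tilde u|_\circ$. Conclude by the first bound and the Schwarz inequality.

\emph{Proof of \textup{(iii)}.} Here $\eps_p\le e^2\lambda$ by \eqref{eq:eps}. Repeat the induction in (i), using Lemma \ref{lem:dec}, the convex domination and \eqref{eq:nck} with $k=p$. This gives
\[
\big\|\|H\|_{S_p}\big\|_p\le Cp^{(q-2)/\alpha}\lambda,\qquad\big\|\|HD\|_{S_p}\big\|_p\le Cp^{(q-1)/\alpha}\lambda .
\]
The bound on $\max_i|\partial_iF|$ follows from \eqref{eq:hc} and $\sum_i\Inf_i(f)^{p/2}\le\lambda^{p-2}$. Since $\eps_4^2\le\lambda$, we have $\big\|\|HD\|_{S_4}\big\|_{2p}^2\le Cp^{2(q-1)/\alpha}\lambda$. So \eqref{eq:es} gives $x\le C(\delta+\delta^2)$ with $\delta=p^{2q/\alpha}\lambda$.

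For Gaussian $X$, use instead the $L^p$ Poincar\'e inequality, which gives $x\le C\sqrt p\,\big\||H\nabla F|\big\|_p$. Then $x\le Cp^{(q-1)/2}\lambda(n+x)^{1/2}$, and the last claim follows. \qed

\end{document}
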